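# Singular traces of degree one and compact operators

Claude

*Autonomous unpublished manuscript*

**Abstract:** A trace of degree one on an ideal $I$ of $B(H)$ is a Hochschild 1-cocycle on $I\times B(H)$, with no continuity required. We prove that the ideal generated by a compact operator $T$ of infinite rank carries a non-trivial singular trace of degree one exactly when $0$ is a limit point of $\mu_{2n}(T)/\mu_n(T)$. We also prove that the first Hochschild homology of $B(H)$ with coefficients in any quasi-Banach ideal vanishes, even over $\mathbb Q$. This determines the relative algebraic $K_2$ of all these ideals. It is $0$ for the trace class and $\mathbb Z$ for the Dixmier ideal.

## Section 1. Introduction

Dixmier [D] discovered that an ideal of $B=B(H)$ may carry traces which vanish on the finite rank operators. Varga [V] and Albeverio, Guido, Ponosov and Scarlatti [AGPS] found the compact operators $T$ for which a positive trace of this kind is finite and non-zero on $|T|$. The condition is that $1$ be a limit point of $S_{2n}/S_n$, where $S_n$ are the partial sums of the singular values $\mu_n(T)$, or their remainders if $T$ is trace class. Later Dykema, Figiel, Weiss and Wodzicki [DFWW] described the commutator space $[B,I]$ of every ideal. See [LSZ] for the resulting theory.

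Traces are dual to $I/[B,I]$, the lowest of the Hochschild homology groups $H_q(B;I)$. By work of Wodzicki [W] and of Cortiñas and Thom [CT], these groups, taken over $\mathbb Q$, govern the cyclic homology and the algebraic $K$-theory of the classical ideals. Wodzicki showed that they all vanish when $I$ has no non-zero trace. For the classical ideals which do have traces, the computations known to us [W], [CT], [Co] stop at degree zero.

We consider the next degree and ask:

(i) For which $T$ does the principal ideal $\mathcal I(T)$ carry a non-trivial singular trace of degree one?

(ii) What are $H_1(B;I)$ and $K_2(B:I)$ for the trace class, the Dixmier ideal and the other normed ideals?

The answer to (i) is again a limit point condition: $0$ must be a limit point of $\mu_{2n}(T)/\mu_n(T)$. As for (ii), $H_1(B;I)$ vanishes for every quasi-Banach ideal. Thus every relation $\sum[x_i,a_i]=0$ with $x_i\in I$ follows from finitely many applications of the Leibniz rule. The group $K_2(B:I)$ is then $\mathbb Z$ or $0$, according as $I$ does or does not contain $\operatorname{diag}(1/n)$.

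Both answers depend on how far the coefficients of a cycle of $n\times n$ matrices can be reduced within its homology class. We show that a factor exponentially small in $m$ can be gained with matrices of size $O(m^2n)$. We also show that a homology of fixed complexity cannot gain an arbitrarily small factor.

Section 2 contains the definitions and the main theorems. In Section 3 we prove the vanishing theorem, using random words in the generators of a cycle. In Section 4 we construct non-trivial cycles by a volume estimate for real algebraic sets. Section 5 is devoted to $K$-theory.

We do not determine $H_q(B;I)$ for $q\ge2$. It would be particularly interesting to know whether these groups vanish for the Schatten ideals, since all their relative $K$-groups would then follow.

## Section 2. Traces of degree one and abrupt operators

The Hilbert space $H$ is separable and infinite dimensional. Ideals are two-sided, proper and non-zero. We write $\omega=\operatorname{diag}(1/n)$. Recall [AGPS, 2.9] that $y\in\mathcal I(T)$ if and only if, for some integer $r$,
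$$\mu_{r(n-1)+1}(y)\le r\,\mu_n(T),\qquad n\ge1. \tag{2.1}$$

Let $R$ be a unital $\mathbb Q$-algebra and $X$ an $R$-bimodule. Write $x\,da$ for $x\otimes a$, and let $\Omega(R;X)$ be the quotient of $X\otimes_{\mathbb Q}R$ by the Leibniz relations
$$x\,d(ab)=xa\,db+bx\,da .$$
Put $\partial(x\,da)=[x,a]$. The kernel of $\partial$ on $\Omega(R;X)$ is $H_1(R;X)$. An expression $z=\sum_{i=1}^d x_i\,da_i$ is a *chain* of *length* $d$ with *coefficients* $x_i$. It is a *cycle* if $\partial z=0$.

Using $\otimes_{\mathbb C}$ instead gives a group $H_1^{\mathbb C}(B;I)$, which is a quotient of $H_1(B;I)$.

**2.1 Definition.** A *trace of degree one* on $I$ is a complex bilinear form $\varphi$ on $I\times B$ such that
$$\varphi(x,ab)=\varphi(xa,b)+\varphi(bx,a).$$
It is *trivial* if $\varphi(x,a)=f([x,a])$ for a linear functional $f$ on $I$. It is *singular* if it vanishes whenever $x$ has finite rank.

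Traces of degree one modulo trivial ones form the algebraic dual of $H_1^{\mathbb C}(B;I)$. Each class contains a singular trace. Indeed, the finite rank operators form the projective bimodule $H\otimes_{\mathbb C}H^*$, so $\varphi$ is trivial on them. We extend the corresponding functional linearly to $I$ and subtract the resulting trivial trace.

**2.2 Definition.** A compact operator $T$ of infinite rank is *abrupt* if $0$ is a limit point of $\mu_{2n}(T)/\mu_n(T)$. An ideal $I$ is *tempered* if for each $T\in I$ there is $\nu>0$ with $T\otimes\omega^\nu\in I$.

Abruptness is the failure of the $\Delta_{1/2}$-condition of [KW].

**2.3 Lemma.** *Every quasi-Banach ideal is tempered. So is $\mathcal I(T)$, if $T$ has infinite rank and is not abrupt.*

*Proof.* A quasi-norm is equivalent to a $p$-norm for some $p>0$. The series $\sum_j j^{-\nu}T\otimes e_{jj}$ therefore converges in the ideal when $\nu p>1$.

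For the second assertion, let $\mu_{2n}\ge c\mu_n$ with $0<c<1$, and choose $2^{-\nu}\le c^2$. The singular values of $T\otimes\omega^\nu$ are dominated by the numbers $c^{2i}\mu_l$, for $i\ge0$ and $l\ge1$, each repeated $2^i$ times. If $c^{2i}\mu_l>\mu_n$, then $4^il<n$. Fewer than $\sum_i2^{-i}n=2n$ of these numbers exceed $\mu_n$, so $T\otimes\omega^\nu\in\mathcal I(T)$. The same follows for every element of $\mathcal I(T)$. $\square$

Here are the main results.

**2.4 Theorem.** *For every tempered ideal, $H_1(B;I)=0$.*

**2.5 Theorem.** *For a compact operator $T$ of infinite rank the following are equivalent:*

(a) *$\mathcal I(T)$ carries a non-trivial singular trace of degree one;*

(b) *$H_1(B;\mathcal I(T))\ne0$;*

(c) *$T$ is abrupt.*

*In this case $H_1^{\mathbb C}(B;\mathcal I(T))$ has the dimension of the continuum.*

*Proof.* (a)⇒(b) follows from the remarks above. (b)⇒(c) follows from Lemma 2.3 and Theorem 2.4, which is proved in Section 3. Theorem 4.4 gives (c)⇒(a) and the last assertion. $\square$

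**2.6 Remark.** Degrees zero and one detect different operators. If $\mu_n(T)\sim(\log n)^\alpha/n$, then $T$ is singularly traceable [AGPS], but all traces of degree one on $\mathcal I(T)$ are trivial. The heat operator $e^{-\Delta}$ of a closed manifold is not singularly traceable, but it is abrupt by Weyl's law.

On $M_n=M_n(\mathbb C)$, the symbols $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the Schatten norms for the *normalized* trace, while $\operatorname{tr}$ is the usual trace.

Both proofs use quantum expanders [Ha]. There is a constant $C$ such that every $M_n$ contains unitaries $u_1,u_2$ with
$$\|y\|_2\le C\max_{i=1,2}\|[y,u_i]\|_2\qquad\text{whenever }\operatorname{tr}y=0. \tag{2.2}$$
Hastings' theorem gives this for large $n$, and any irreducible pair serves for each remaining $n$. We fix these unitaries. For a recent use of quantum expanders in degree zero, see [T].

## Section 3. Contraction of cycles

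In this section $R$ is a unital $C^*$-algebra, and $C$ denotes absolute constants. A chain is *supported* in a projection $p$ if $x_i=px_ip$ and $a_i=pa_ip$. Direct sums of chains of equal length are formed term by term. Scalars act on the coefficients only.

**3.1 Lemma.**

(i) *Let $D\subset R$ be a finite dimensional semisimple $\mathbb Q$-subalgebra containing $1$. Modulo the span $X\,dD$ we have $x\,d(sas')\equiv s'xs\,da$ for $s,s'\in D$. Two cycles congruent modulo $X\,dD$ are equal in $\Omega(R;X)$.*

(ii) *If $v$ is a partial isometry and a cycle is supported in $v^*v$, conjugating all its entries by $v$ does not change its class.*

(iii) *If $z,z'$ are supported in orthogonal projections, then $z\oplus z'=z+z'$.*

*Proof.* The congruence in (i) is the Leibniz rule. The second assertion holds because $D$ is separable, so that $H_1(D;X)=0$.

For (ii), put $p=v^*v$ and $h=\sum x_ia_i=\sum a_ix_i$. By the Leibniz rule the two cycles differ by $hv^*dv+vh\,dv^*=h\,dp$. This vanishes, since $h\,dp=h\,d(p^2)=2h\,dp$.

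For (iii), each cross term $x\,da'$ is a cycle. It vanishes by (i), applied to the algebra generated by the two projections. $\square$

A *matrix cycle* of *size* $n$ is a cycle with $x_i,a_i\in M_n$ and $\|a_i\|\le1$. Its *norm* and *mass* are
$$\|z\|=\max_i\|x_i\|,\qquad |z|=\sum_i\operatorname{tr}|x_i| .$$

**3.2 Definition.** Let $z_\alpha,z'_\alpha$ be families of matrix cycles of bounded lengths and norms, and let $n_\alpha$ be the size of $z_\alpha$. They are *uniformly homologous*, written $z_\alpha\sim z'_\alpha$, if for some integer $K$ they define the same element of $\Omega(\mathcal M;\mathcal M)$. Here $\mathcal M$ is the algebra of bounded elements of $\prod_\alpha M_{Kn_\alpha}$, and matrices are padded with zeros.

It suffices to check this relation on each part of a finite partition of the index set. The operations of Lemma 3.1 give uniform homologies when applied in $\mathcal M$.

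Suppose that the index set is countable, that $z_\alpha\sim z'_\alpha$, and that $\bigoplus t_\alpha1_{n_\alpha}\in I$. Then
$$\bigoplus_\alpha t_\alpha z_\alpha=\bigoplus_\alpha t_\alpha z'_\alpha\quad\text{in }H_1(B;I). \tag{3.1}$$
To see this, apply the block diagonal homomorphism $\mathcal M\to B$ and the bimodule map $x\mapsto\bigoplus t_\alpha x_\alpha$. By Lemma 3.1(ii), the position of the blocks in $H$ is immaterial.

**3.3 Lemma.** *A cycle of length $d$, placed in the upper left corner of $M_d(R)$, is equal to a cycle of length two. For matrix cycles of fixed length this homology is uniform. It multiplies the size by $d$, and the norm and mass by at most $3d$.*

*Proof.* Put $x=\operatorname{diag}(x_i)$, $a=\operatorname{diag}(a_i)$ and $h=\operatorname{diag}\bigl(\sum_{j\le i}[x_j,a_j]\bigr)$. The last entry of $h$ is zero. If $s$ is the forward cyclic shift, then
$$[hs^{-1},s]=h-shs^{-1}=[x,a].$$
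Thus $x\,da-hs^{-1}ds$ is a cycle. It equals the given one by Lemma 3.1(i) with $D=M_d(\mathbb Q)$. $\square$

The same formula shows that a traceless matrix $\phi$ equals $\partial\psi$ for a chain $\psi=x_1ds_1+x_2ds_2$, with $s_i$ unitary and $\|x_i\|\le\|\phi\|$. Treat the real and imaginary parts separately, ordering their eigenvalues so that the partial sums stay in $[-\|\phi\|,\|\phi\|]$.

The next lemma uses the staircase forms of Weiss [We].

**3.4 Lemma.** *Let $z=x_1da_1+x_2da_2$ be a cycle, with $x_i\in I$ and $\|a_i\|\le1$. Put $T=\bigl(\sum_i x_i^*x_i+x_ix_i^*\bigr)^{1/2}$. Then $z$ is homologous to $\bigoplus_{k\ge0}z_k$, where $z_k$ is a matrix cycle of length $10$ and size $n_k$, and*
$$n_k\le20\cdot10^k,\qquad \|z_k\|\le12\,\mu_{\lceil10^{k-2}\rceil}(T). \tag{3.2}$$
*For matrix cycles $z$ of bounded norm the homology is uniform. If $z$ has size $n$, then $\sum n_k\le2n$ and $\sum n_k\|z_k\|\le C|z|$.*

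*Proof.* Put $V_{-1}=0$. Let $V_k$ be spanned by:

- $V_{k-1}$ and its images under the eight operators $x_i,x_i^*,a_i,a_i^*$;
- the first $10^k$ eigenvectors of $T$;
- the first $10^k$ vectors of a fixed orthonormal basis.

By induction $\dim V_k\le20\cdot10^k$. Let $p_k$ project onto $V_k\ominus V_{k-1}$. All $x_i,a_i$ are block tridiagonal, and $\|x_ip_k\|,\|p_kx_i\|\le\mu_{\lceil10^{k-1}\rceil}(T)$.

Consider the chain of length six
$$y_k=\sum_{i=1}^2\ \sum_{(l,l')}p_{l'}x_ip_l\;d(p_la_ip_{l'}),$$
where $(l,l')$ runs over $(k,k)$, $(k,k-1)$, $(k-1,k)$. Its boundary is $\phi_k^-+\phi_k^+$, with $\phi_k^-$ supported in $p_{k-1}$ and $\phi_k^+$ in $p_k$.

The diagonal blocks of $\partial z=0$ give $\phi_k^++\phi_{k+1}^-=0$. Since $\phi_0^-=0$ and $\operatorname{tr}\partial y_k=0$, every $\phi_k^+$ is traceless. Write $\phi_k^+=\partial\psi_k$ as above, with $\psi_k$ supported in $p_k$, and set
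$$z_k=y_k-\psi_k+\psi_{k-1},\qquad \psi_{-1}=0.$$
This is a cycle supported in $p_{k-1}+p_k$, and it satisfies (3.2).

For $r=0,1,2$ put $q_r=\sum_{k\equiv r\ (3)}p_k$ and $Z_r=\bigoplus_{k\equiv r\ (3)}z_k$. In $Z_0+Z_1+Z_2$ the terms containing the $\psi_k$ cancel. What remains is
$$\sum_{i,r,r'}q_{r'}x_iq_r\;d(q_ra_iq_{r'}),$$
which equals $z$ by Lemma 3.1(i). Parts (ii) and (iii) turn $Z_0+Z_1+Z_2$ into $\bigoplus z_k$.

The same calculation takes place in $\mathcal M$ for a family. The last estimate follows from (3.2) and $\operatorname{tr}T\le2|z|$. $\square$

Let $\mathcal Z$ be the set of all matrix cycles of length two and norm at most one. Put $\rho=(30/31)^{1/2}$.

The main step regards a cycle as a harmonic cocycle of a free group. The martingale property of harmonic cocycles is classical; see for instance [EO].

**3.5 Lemma.** *Fix $m\ge1$. The cycles $z\in\mathcal Z$ are uniformly homologous to matrix cycles $z'$ of the same size $n$ and of length $20+m$, such that*
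$$|z'|\le Cm\rho^m n$$
*and $\|z'\|$ is bounded in terms of $m$ alone.*

*Proof. Step 1: cycles as cocycles.* For a unitary $g$ put $\{x,g\}=g^{-1}x\,dg$. Then
$$\partial\{x,g\}=g^{-1}xg-x,\qquad \{x,gh\}=\{x,g\}+\{g^{-1}xg,h\}. \tag{3.3}$$
A contraction is half the sum of four unitaries. Hence $z=\sum_{i=1}^{10}\{y_i,u_i\}$ with $\|y_i\|\le\frac12$, where $u_1,u_2$ are the unitaries of (2.2) and $y_1=y_2=0$.

Let $\mathcal S$ be an alphabet of 20 letters standing for the $u_i^{\pm1}$, with involution $s\mapsto\bar s$. For a word $w$, let $u_w$ be its value and $\bar w$ its formal inverse. Put $\pi(w)x=u_wxu_w^{-1}$. Expectations refer to independent uniform letters.

Consider the Hilbert space
$$\mathcal C=\{c:\mathcal S\to M_n:\ c(\bar s)=-\pi(s)^{-1}c(s)\},\qquad\|c\|^2=\mathbb E\|c(s)\|_2^2 .$$
Associate with $c$ the chain $[c]=\mathbb E\{c(s),u_s\}$. Then $\partial[c]=-2\,\mathbb Ec$, so cycles correspond to the subspace $\mathcal H=\{c:\mathbb Ec=0\}$.

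The adjoint of $c\mapsto\mathbb Ec$ sends $y$ to the function $s\mapsto\frac12(y-\pi(s)y)$. It kills scalars and, by (2.2), is bounded below on traceless matrices. If $P$ is the orthogonal projection onto $\mathcal H$, it follows that
$$\|c\|\le\|Pc\|+C\|\mathbb Ec\|_2 . \tag{3.4}$$

For $w=s_1\cdots s_L$ define $\Phi_w:\mathcal C\to M_n$ by
$$\Phi_wc=\sum_{i=1}^L\pi(s_1\cdots s_{i-1})c(s_i).$$
The function $\Phi_s^*x$ takes the value $10x$ at $s$, the value $-10\pi(s)^{-1}x$ at $\bar s$, and zero elsewhere. Thus $\|\Phi_s\|^2=10$, and (3.3) gives
$$[\Phi_w^*x]=\{x,u_w\}. \tag{3.5}$$
Each value of $\Phi_w^*x$ has at most $10L$ times the norm of $x$, in any unitarily invariant norm. In particular $z=[c_0]$ for some $c_0\in\mathcal H$ whose values have operator norm at most $5$.

*Step 2: moment estimates.* Let $\Theta_w$ be the restriction of $\Phi_w$ to $\mathcal H$, and put $G_w=\Theta_w^*\Theta_w$. We have
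$$\mathbb E\Theta_s=0,\qquad \mathbb EG_s=1,\qquad \Theta_{ws}=\Theta_w+\pi(w)\Theta_s,\qquad \pi(w)^{-1}\Theta_w=-\Theta_{\bar w}.$$
For words of length $k$, induction gives $\mathbb EG_w=k$ and $\mathbb E\,\Theta_w\Theta_w^*\le10k$. Moreover
$$G_{ws}-G_w-1=-\Theta_{\bar w}^*\Theta_s-\Theta_s^*\Theta_{\bar w}+(G_s-1).$$
The right side has mean zero in $s$. Apply it to $c\in\mathcal H$. Since $\bar w$ is again a uniform word, the three terms have second moments at most $10k\|c\|^2$, $10k\|c\|^2$ and $10\|c\|^2$.

Martingale differences are orthogonal. For words of length $L$ we obtain
$$\mathbb E\|G_wc\|^2\le\Bigl(L^2+\sum_{k=0}^{L-1}30(2k+1)\Bigr)\|c\|^2=31L^2\|c\|^2 .$$
Consequently
$$\mathbb E\Bigl\|c-\frac{G_wc}{31L}\Bigr\|^2\le\rho^2\|c\|^2 . \tag{3.6}$$

*Step 3: choosing the words.* Take $L=4^m$. By (3.6), we can choose successively words $w_1,\dots,w_m$ of length $L$ such that
$$c_j=c_{j-1}-\frac{G_{w_j}c_{j-1}}{31L}$$
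satisfies $\|c_j\|\le\rho\|c_{j-1}\|$. Put $X_j=\Theta_{w_j}c_{j-1}/(31L)$. Then $P\Phi_{w_j}^*X_j=c_{j-1}-c_j$, and
$$\|X_j\|_2^2=\frac{\langle c_{j-1}-c_j,c_{j-1}\rangle}{31L}\le\frac2L .$$

Let $e=c_0-\sum_j\Phi_{w_j}^*X_j$. We have $Pe=c_m$. By (3.3) and (3.5), $\|\mathbb Ee\|_2\le\sum\|X_j\|_2\le2m2^{-m}$. Hence (3.4) gives $\|e\|\le C\rho^m$.

*Step 4: truncation.* Obtain $X'_j$ from $X_j$ by deleting the singular values greater than $2^m$. Then
$$\|X_j-X_j'\|_1\le2^{-m}\|X_j\|_2^2\le2^{1-m}/L .$$
The values of $e'=c_0-\sum_j\Phi^*_{w_j}X'_j$ therefore satisfy
$$\|e'(s)\|_1\le C\rho^m+20m2^{-m}\le C\rho^m,\qquad \|e'(s)\|\le5+10mL2^m .$$
Set $z'=[e']+\sum_j\{X'_j,u_{w_j}\}$. It has the required length, mass and norm, and it equals $z$ by (3.5).

There are only finitely many choices of $(w_1,\dots,w_m)$. For each choice, the equality is a fixed sequence of Leibniz relations among matrices bounded in terms of $m$. Thus the homology is uniform. $\square$

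**3.10 Proposition** below converts this gain in mass into a gain in operator norm.

**3.10 Proposition.** *For every $\nu>0$ there are an integer $D\ge2$, a number $0<\varepsilon\le D^{-\nu}$ and a map $\sigma:\mathcal Z\to\mathcal Z$ such that $\sigma$ multiplies sizes by at most $D$ and $z\sim\varepsilon\,\sigma z$ on $\mathcal Z$.*

*Proof.* Let $z$ have size $n$. Apply Lemmas 3.5, 3.3 and 3.4 in this order. We obtain $z\sim\bigoplus z_k$, where
$$\sum n_k\le Cmn,\qquad\sum n_k\|z_k\|\le Cm^2\rho^mn,$$
and the norms $\|z_k\|$ are bounded in terms of $m$.

Put $\lambda_k=1+\lfloor\rho^{-m}\|z_k\|\rfloor$, and replace $z_k$ by the direct sum of $\lambda_k$ copies of $z_k/\lambda_k$. The integers $\lambda_k$ are bounded in terms of $m$. Grouping the summands by the value of $\lambda_k$, we see from Lemma 3.1 that this is a uniform homology.

The resulting cycle has length $10$, size at most $Cm^2n$ and norm at most $\rho^m$. Lemma 3.3 reduces its length to two. We may therefore take $D=\lceil Cm^2\rceil$ and $\varepsilon=30\rho^m$. For large $m$ we have $\varepsilon\le D^{-\nu}$. $\square$

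*Proof of Theorem 2.4.* Since $B\cong M_d(B)$, Lemmas 3.1 and 3.3 represent any class $\zeta\in H_1(B;I)$ by a cycle of length two. After rational rescaling, $\|a_i\|\le1$. Lemma 3.4, followed by Lemma 3.3 and (3.1), gives
$$\zeta=\bigoplus_k t_kz_k,\qquad z_k\in\mathcal Z,\qquad T'=\bigoplus_kt_k1_{n_k}\in I,$$
where $n_k$ is now the size of $z_k$.

Choose $\nu$ with $T'\otimes\omega^\nu\in I$, and apply Proposition 3.10. The singular values of $\bigoplus_{j\ge0}\varepsilon^j1_{D^j}$ are $O(n^{-\nu})$. Hence
$$\bigoplus_{j,k}\varepsilon^jt_k1_{D^jn_k}\in I .$$
For $i=0,1$ we can thus form the classes
$$Z_i=\bigoplus_{j\ge i}\ \bigoplus_k\varepsilon^jt_k\,\sigma^jz_k\in H_1(B;I).$$
By (3.1), $Z_0=Z_1$. By Lemma 3.1, $Z_0=\zeta+Z_1$. Therefore $\zeta=0$. $\square$

## Section 4. Non-trivial cycles for abrupt operators

Let $T$ be abrupt. Write $\mu_n=\mu_n(T)$, normalized by $\mu_1=1$, and put $\varepsilon_n=\mu_{2n}/\mu_n$. Call $n$ a *record* if $\varepsilon_n\le\varepsilon_l$ for all $l\le n$. There are infinitely many records, and $\varepsilon_n\to0$ along them. Comparison with the powers of two gives, for a record,
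$$\mu_{2n}\ge\varepsilon_n^{\,2+\log_2n}. \tag{4.1}$$

Let $Q_n$ be the cube of real $n\times n$ matrices with entries in $[-n^{-1/2},n^{-1/2}]$, equipped with normalized Lebesgue measure.

**4.1 Lemma.** *There is an absolute constant $C$ such that at least half of the pairs $(p,q)\in Q_n^2$ have the following property: $\|p\|,\|q\|\le10$, and there are $v_1,v_2\in M_n$ with*
$$[p,q]+[v_1,u_1]+[v_2,u_2]=0,\qquad\|v_i\|\le C .$$

We call such pairs *good*.

*Proof.* Let $\Lambda$ be a linear contraction of $(M_n,\|\cdot\|_2)$, and let $\xi,\eta$ be unit vectors. Hoeffding's inequality gives
$$\mathbb P\bigl(\operatorname{Re}\langle\Lambda(p)\xi,\eta\rangle>5\bigr)\le e^{-25n/2}.$$
The unit sphere has a $\frac14$-net with at most $9^{2n}$ points. Hence $\|\Lambda(p)\|\le10$ except with probability at most $9^{4n}e^{-25n/2}<\frac18$.

By (2.2), the map $(v_1,v_2)\mapsto\sum[v_i,u_i]$ has a linear right inverse on the traceless matrices, bounded in $\|\cdot\|_2$ independently of $n$. For fixed $q$ with $\|q\|\le10$, this expresses $v_1,v_2$ as uniformly bounded linear functions of $p$. Apply the preceding estimate to $q,p,v_1,v_2$. $\square$

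The next definition describes what remains of a null-homology after compression to a space of dimension $O(n)$.

Fix $k\ge10$ and three matrices $a_0^-,a_1^-,a_2^-$ of some size $n^-\ge0$. For $n\ge n^-$, work in dimension $6k^2(k+1)n$. Let $e$ and $e'$ project onto the first $n^-+n$ and the first $6k^2n$ coordinates, respectively.

**4.2 Definition.** A pair $(p,q)\in Q_n^2$ is *fillable* if there are matrices
$$x_i,a_i\ (0\le i\le2),\qquad y_j,b_j,b_j',b_j''\ (1\le j\le k),\qquad f_l,g_l\ (1\le l\le3k+3),$$
of norm at most $k$, with the following properties.

(F1) $x_i=x_ie$ and $ea_i=a_i^-\oplus u_i\oplus0$, where $u_0=q$. The middle diagonal block of $x_0$ is $\mu_np$.

(F2) $y_j=y_je'$ and $e'b_j''=e'b_jb_j'$.

(F3) $\|f_l\|\le k\mu_{2n}$.

(F4) In the tensor product over $\mathbb C$,
$$\sum_ix_i\otimes a_i=\sum_j\bigl(y_jb_j\otimes b'_j-y_j\otimes b''_j+b'_jy_j\otimes b_j\bigr)+\sum_lf_l\otimes g_l .$$

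**4.3 Proposition.** *The measure of the fillable pairs tends to zero as $n\to\infty$ through the records.*

*Proof.* Put $N=n^2$. The letter $K$ denotes constants depending only on $k$. In this proof $d$ is the ordinary exterior derivative.

*Step 1: a real algebraic set.* Write (F4) as $\sum_{i=1}^rX_i\otimes A_i=0$, with $r=6k+6$. Let $\kappa\in M_r$ be the orthogonal projection onto the space of vectors $(\phi(A_i))_i$, where $\phi$ runs over the linear functionals. Then
$$A_i=\sum_j\kappa_{ij}A_j,\qquad\sum_i\kappa_{ij}X_i=0 . \tag{4.2}$$
Put $h_{ij}=\operatorname{tr}(X_iA_j)/\mu_n$. The Euclidean norms of the lists of entries satisfy
$$|f/\mu_n|\le K\varepsilon_n\sqrt n,\qquad |g|\le K\sqrt n,\qquad|h|\le Kn/\mu_n,\qquad|\kappa|\le K. \tag{4.3}$$

Let $\xi\in\mathbb R^M$ list the real and imaginary parts of the entries of all the auxiliary matrices, including $\kappa$ and $h$. Include also four slack variables which turn (4.3) into quadratic equations. Then $M\le KN$.

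Conditions (F1), (F2), (4.2), (4.3) and the definition of $h$ define a real algebraic set $W$ of points $(p,q,\xi)$. Its equations have degree at most three. Its projection to $\mathbb R^{2N}$ contains all fillable pairs.

*Step 2: an identity of forms.* On every smooth submanifold of $W$, (4.2) gives
$$\sum_i\operatorname{tr}(X_i\,dA_i)=\mu_n\sum_{i,j}h_{ij}\,d\kappa_{ij}.$$
By (F1), $\sum\operatorname{tr}(x_i\,da_i)=\mu_n\operatorname{tr}(p\,dq)$. The three terms containing $y_j$ contribute, up to sign, $\operatorname{tr}\bigl(y_j\,d(b_jb'_j-b''_j)\bigr)$, which is zero by (F2). Therefore
$$\operatorname{tr}(p\,dq)=\operatorname{Re}\Bigl(\sum_l\operatorname{tr}(\mu_n^{-1}f_l\,dg_l)+\sum_{i,j}h_{ij}\,d\kappa_{ij}\Bigr)=\sum_{\iota}\alpha_\iota\,d\beta_\iota .$$
Here $\alpha_\iota,\beta_\iota$ are real linear functions of $\xi$. There are at most $KN$ indices $\iota$, and only $2r^2$ of them come from $(h,\kappa)$.

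Differentiate and take the $N$-th exterior power. The volume form in $(p,q)$ equals, up to sign,
$$\sum_{|J|=N}\ \bigwedge_{\iota\in J}d\alpha_\iota\wedge d\beta_\iota . \tag{4.4}$$

*Step 3: selecting points of $W$.* We use the perturbation method of real algebraic geometry; see [BPR]. Let $F$ be the sum of the squares of the equations of $W$, so that $\deg F\le6$. In complex variables $(\delta,p,q,\xi)$ consider
$$\frac{\partial F}{\partial\xi_i}+8\delta\xi_i^7=0,\qquad1\le i\le M .$$
For fixed $(\delta,p,q)$ with $\delta\ne0$ there are finitely many solutions, since the leading terms are non-zero multiples of $\xi_i^7$.

Let $Y$ be the union of the irreducible components not contained in $\{\delta=0\}$, and let $Y_0=Y\cap\{\delta=0\}$. Then $\dim Y\le2N+1$ and $\dim Y_0\le2N$. By Bézout's inequality [He], the degrees of the components of $Y_0$ sum to at most $8^M$.

The set $W_0=W\cap Y_0$ has the same projection as $W$. Indeed, given $(p,q,\xi^0)\in W$ and $\delta>0$, let $\xi^\delta$ minimize $F(p,q,\xi)+\delta\sum\xi_i^8$ over $\mathbb R^M$. Then $(\delta,p,q,\xi^\delta)\in Y$. Comparison with $\xi^0$ shows that $\xi^\delta$ stays bounded and $F(p,q,\xi^\delta)\to0$ as $\delta\to0$. Any limit point gives an element of $W_0$.

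*Step 4: volumes.* For $|J|=N$, consider the linear map $\rho_J=(\alpha_\iota,\beta_\iota)_{\iota\in J}$. Outside a proper algebraic subset of $\mathbb C^{2N}$, its fibres in $Y_0$ are finite. By Bézout's inequality they have at most $8^M$ points. The exceptional set meets $\mathbb R^{2N}$ in a null set.

Stratify $W_0$ into smooth manifolds. Strata of dimension less than $2N$ project to null sets. On the others, (4.4) and the area formula give
$$\operatorname{vol}(\operatorname{pr}W)\le8^M\sum_{|J|=N}\operatorname{vol}\rho_J(W).$$

Suppose that $l\le2r^2$ indices of $J$ come from $(h,\kappa)$. For large $n$, the unit ball of $\mathbb R^{N-l}$ has volume at most $(K/n)^{N-l}$. Thus (4.3) gives
$$\operatorname{vol}\rho_J(W)\le(K\varepsilon_n/n)^{N-l}(Kn/\mu_n)^l .$$
There are at most $2^{KN}$ sets $J$, and $Q_n^2$ has Lebesgue volume $(4/n)^N$. The proportion of fillable pairs is therefore at most
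$$(K\varepsilon_n)^N\,(n^2/\mu_{2n})^{K}.$$
By (4.1), this is at most $(K\varepsilon_n^{1/2})^N$ for large records $n$. It tends to zero. $\square$

**4.4 Theorem.** *If $T$ is abrupt, there is a linear map $\ell^\infty\to H_1^{\mathbb C}(B;\mathcal I(T))$ whose kernel is contained in $c_0$.*

*Proof.* For $k\ge10$ we choose inductively records $n_k$, with $n_{k+1}\ge2n_k$, and good pairs $(p_k,q_k)\in Q_{n_k}^2$. Write $v_{0,k}=p_k$ and $u_{0,k}=q_k$. For $i=1,2$, let $v_{i,k},u_{i,k}$ be the matrices of Lemma 4.1.

At stage $k$, take $a_i^-=\bigoplus_{l<k}u_{i,l}$ in Definition 4.2. Lemma 4.1 and Proposition 4.3 allow us to choose $n_k$ and a good pair which is not fillable.

For $\gamma\in\ell^\infty$ define, on $H=\bigoplus\mathbb C^{n_k}$,
$$x_i=\bigoplus_k\gamma_k\mu_{n_k}v_{i,k},\qquad a_i=\bigoplus_ku_{i,k},\qquad z_\gamma=\sum_{i=0}^2x_i\,da_i .$$
Since $\sum_{l\le k}n_l\le2n_k$, the $x_i$ belong to $\mathcal I(T)$. By construction $z_\gamma$ is a cycle.

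Suppose that $\gamma\notin c_0$ and that this cycle is trivial. There is then a finite identity over $\mathbb C$,
$$\sum_ix_i\otimes a_i=\sum_j\bigl(y_jb_j\otimes b'_j-y_j\otimes b_jb'_j+b'_jy_j\otimes b_j\bigr), \tag{4.5}$$
with $y_j\in\mathcal I(T)$ and $\|b_j\|,\|b'_j\|\le1$.

Choose $k$ large along a subsequence on which $|\gamma_k|$ is bounded below. Put $n=n_k$, and divide the $x_i$ and $y_j$ by $\gamma_k$. We may assume that there are $k$ indices $j$ and that all the operators have norm at most $k$. By (2.1), singular value truncation gives
$$y_j=y'_j+y''_j,\qquad\operatorname{rank}y'_j\le2kn,\qquad\|y''_j\|\le k\mu_{2n}.$$
Let $e$ project onto the blocks of index at most $k$. Since $n_{k+1}\ge2n$, we also have $\|x_i(1-e)\|\le k\mu_{2n}$ for large $k$.

Choose a projection $e'\ge e$ of rank $6k^2n$ dominating the left and right supports of all $y'_j$. Choose $P\ge e'$ of rank $6k^2(k+1)n$ whose range contains every $b_j^*e'H$. Thus $e'b_j=e'b_jP$.

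Compress both tensor factors of (4.5) by $P$, using a basis which extends the given basis of $eH$ and is adapted to $e'$. The matrices
$$x_ie,\quad Pa_iP,\quad y'_j,\quad Pb_jP,\quad Pb'_jP,\quad Pb_jb'_jP$$
satisfy (F1) and (F2). The $3k+3$ terms containing $x_i(1-e)$ or $y''_j$ supply the $f_l\otimes g_l$ in (F3) and (F4). Hence $(p_k,q_k)$ is fillable, a contradiction. $\square$

## Section 5. A computation in algebraic K-theory

We write $K_n(B:I)$ for relative algebraic $K$-theory and $HC_n(B:I)$ for relative cyclic homology over $\mathbb Q$. Since $K_*(B)=0$, we have $K_n(B:I)=K_{n+1}(B/I)$. Three known results will be used.

**(A)** Let $I_\infty=\bigcup_lI^{1/l}$. Suppose that $I$ is *sub-harmonic*, meaning that $\mathcal L^p\otimes I_\infty\subset I_\infty$ for some $p>0$. There are natural exact sequences
$$0\to HC_{2m-1}(B:I)\to K_{2m}(B:I)\to\mathbb Z\xrightarrow{\ \alpha_m\ }HC_{2m-2}(B:I)\to K_{2m-1}(B:I)\to0$$
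([W], [CT, Section 7]). The map $\alpha_m$ is the Chern character. It is injective if $I^m\subset\mathcal L^1$, being detected by Connes' cocycle associated with the usual trace [CK].

**(B)** Quillen's spectral sequence gives $HC_j(B:I)$ a finite filtration whose factors are subquotients of $H_{j-2l+2}(B;I^l)$, for $l\ge1$ ([Q]; see [Co, Section 7.1]).

**(C)** If $J=[B,J]$, then $H_q(B;J)=0$ for all $q$ [W].

**5.1 Theorem.** *Let $I$ be tempered, and suppose that $I^l=[B,I^l]$ for $1\le l<m$. Then $HC_{2m-1}(B:I)=0$, and the comparison map $K_{2m}(B:I)\to\mathbb Z$ is injective.*

*Proof.* If $|S|^l\otimes\omega^\nu\in I$, then $(|S|\otimes\omega)^{l'}\in I$ for every integer $l'\ge\max(l,\nu)$. Since $\mathcal L^1\subset\mathcal I(\omega)$, a tempered ideal is sub-harmonic. Its powers are also tempered.

Apply (B) with $j=2m-1$. The terms with $l<m$ vanish by (C). The term with $l=m$ is $H_1(B;I^m)$, which vanishes by Theorem 2.4. There are no other terms, and (A) completes the proof. $\square$

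**5.2 Corollary.** *For every tempered ideal, in particular for every quasi-Banach ideal,*
$$K_2(B:I)=K_3(B/I)\cong\begin{cases}\mathbb Z,&\omega\in I,\\0,&\omega\notin I.\end{cases}$$
*Moreover $K_{2\lceil p\rceil}(B:\mathcal L^p)=0$ for every $0<p<\infty$.*

*Proof.* By Theorem 5.1, $K_2(B:I)$ is the kernel of $\alpha_1:\mathbb Z\to I/[B,I]$. A tempered ideal contains $J=\mathcal I(\omega^\nu)$ for some $\nu\ge2$. The space $J/[B,J]$ is spanned by a rank one projection $e$ [DFWW], [KW].

By (A) and naturality, $\alpha_1(1)$ is represented by $ce$ with $c\ne0$. Finally, $e\in[B,I]$ if and only if $\omega\in I$ [DFWW]. This proves the first assertion.

For $I=\mathcal L^p$ and $m=\lceil p\rceil$, the ideals $I^l=\mathcal L^{p/l}$ with $l<m$ equal their commutator spaces, while $I^m\subset\mathcal L^1$. Theorem 5.1 and the injectivity of $\alpha_m$ give the second assertion. $\square$

In particular, $K_3(B/\mathcal L^1)=0$ and $K_3(B/\mathcal L^{1,\infty})\cong\mathbb Z$.
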